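# Expander codes are linear-time decodable whenever δd₀ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Tanner code on a bounded-degree bipartite graph with vertex expansion $\delta$ and inner distance $d_0$. We give a deterministic linear-time algorithm that corrects a constant fraction of adversarial errors whenever $\delta d_0>1$. This proves a conjecture of Cheng, Ouyang, Shangguan and Shen, and the condition is best possible. For parity checks it lowers the required expansion from about $2/3$ to any $\delta>1/2$, answering a question of Viderman. Linear programming (LP) decoding succeeds under the same condition. For parity checks, and all but countably many $\delta$, we determine how its worst-case radius depends on the maximum check degree.

## 1. Introduction

Let $G$ be a bipartite graph with *variables* $[n]$ and *checks* $R$. Every variable has degree $c$, and every check has degree between $1$ and $d$. For an integer $1\le K\le n$, call $G$ a **$(K,\delta)$-expander** if
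$$|N(S)|\ge \delta c|S|\qquad\text{for all } S\subseteq[n]\text{ with }|S|\le K.$$
The main case is $K=\lfloor\alpha n\rfloor$ with $c,d,\alpha,\delta$ constant. We may assume $\delta<1$.

Fix a finite alphabet $\Sigma$ and an integer $2\le d_0\le d$. Each check $j$ carries a nonempty inner code $C_j\subseteq\Sigma^{N(j)}$ of minimum distance at least $d_0$. The Tanner code is
$$C=\{x\in\Sigma^n: x_{N(j)}\in C_j\text{ for all }j\in R\}.$$
Binary parity checks have $d_0=2$.

If $\delta d_0>1$, then $C$ has distance greater than $K$. At $\delta d_0=1$ there are examples with $K=\Omega(n)$ and constant distance [4, 15]. The problem is whether the condition that guarantees distance also guarantees efficient decoding.

* Viderman [16] asked whether all parity-check expander codes with $\delta>1/2$ can be decoded from $\Omega(n)$ errors in *polynomial* time. He suggested LP decoding as a route.
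* Cheng, Ouyang, Shangguan and Shen [4, §1.1] conjectured that $\delta d_0>1$ suffices to correct $\Omega(n)$ errors in *linear* time, for every binary linear inner code.

### Previous results

The following conditions were known to suffice for correcting $\Omega(n)$ errors.

| Inner code | Condition | Decoder | Source |
|---|---|---|---|
| parity | $\delta>3/4$ | linear time | Sipser–Spielman [14] |
| parity | $\delta>2/3+1/(3c)$, $\delta c\in\mathbb Z$ | LP | Feldman et al. [8] |
| parity | $\delta>2/3$, $\delta c\in\mathbb Z$ | LP | Viderman [16] |
| parity | $\delta>2/3-1/(6c)$ | linear time | Viderman [15] |
| linear | $\delta^2d_0=\Omega(c)$ | linear time | Dowling–Gao [7] |
| binary linear | $\delta d_0>3$ | linear time | Cheng et al. [4] |
| binary linear | $\delta d_0>2$ or $\delta>\frac{d_0}{2d_0-1}$ | linear time | Zhou–Guo [18] |

Chen, Cheng, Li and Ouyang [6] improved the decoding radius for parity checks with $\delta>3/4$. Zhou and Guo left open whether the barrier $\delta d_0>2$ can be broken for $d_0>3$.

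### New results

Assume $\delta d_0>1$, and put
$$D=d_0-1,\qquad \rho=\frac{1-\delta}{\delta D},\qquad \Lambda=\frac{(d-1)\delta}{1-\delta}.$$
The assumption is equivalent to $\rho<1$, and $\Lambda\ge1/\rho>1$. Let $r$ be the least positive integer with $\rho^r<1/2$, and set
$$\kappa=\frac12-\rho^r,\qquad k_*=\frac{\kappa K}{2\Lambda^{r-1}}.$$
If $K=\lfloor\alpha n\rfloor$, then $k_*=\Omega(n)$.

**Theorem 1.** Let $G$ be a $(K,\delta)$-expander with $\delta d_0>1$. Let $y\in\Sigma^n$ differ from a codeword $x\in C$ in at most $k_*$ positions. Then $x$ is recovered from $y$ by each of the following:

* **(a)** the LP decoder;
* **(b)** a deterministic algorithm running in time $O(n)$;
* **(c)** a bounded fan-in circuit of depth $O(\log n)$ and size $O(n\log n)$.

The implied constants depend only on $c,d,d_0,\delta,|\Sigma|$. Time is measured in the unit-cost RAM model, as in earlier work. The inner codes need not be linear or equal to one another.

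Part (b) proves the conjecture of [4], and either (a) or (b) answers Viderman's question.

When $\delta(d_0+1)>2$ we have $r=1$, so $k_*/K$ does not depend on the degrees. This range already contains both ranges of Zhou and Guo. For smaller $\delta$, the radius loses a factor of order $d^{r-1}$. The next theorem shows that LP decoding of parity-check codes cannot avoid this loss.

**Theorem 2.** Let $d_0=2$ and $1/2<\delta<2/3$, and suppose $\rho^{r-1}\ne1/2$. There are constants $c$ and $A$, depending only on $\delta$, such that the following holds for every $d\ge2$. There are arbitrarily large $(K,\delta)$-expanders, with variable degree $c$, check degrees at most $d$ and $K\ge n/A$, for which LP decoding of the parity-check code fails on some pattern of at most $AK/(d-1)^{r-1}$ errors.

For these $\delta$, the worst-case LP radius is therefore $\Theta_\delta(K/d^{r-1})$. For example, it is $\Theta_\delta(K/d)$ when $2-\sqrt2<\delta<2/3$.

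We have not optimized constants. Where the earlier decoders apply, their radii can be larger than $k_*$. Our improvement is in the range of $\delta$, which is now optimal for every $d_0$.

### The idea and its sources

Chandar, Shah and Wornell [5, Lemma V.3] analyzed an algorithm for nonnegative compressed sensing at any expansion $\delta>1/2$. Using the matchings of [8], they give each large coordinate $\delta c$ checks of its own and add up the resulting local inequalities. Each large coordinate is charged at most $(1-\delta)c$ times. So the $\ell_1$ error on those coordinates contracts by $(1-\delta)/\delta$ per iteration, up to leakage from the other coordinates.

We apply this charging argument to the nonnegative vector of error probabilities of a fractional word. The new step is to iterate it **over set sizes instead of over time**. We show that the mass of the $t$ largest coordinates is at most $\rho$ times the mass of the $\Lambda t$ largest, so the leakage is absorbed by the next scale.

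Decoding needs the corrupted positions to carry less than half of the total mass. A single step gives this only if $\rho<1/2$, which for parity checks is the old barrier $\delta>2/3$. With $r$ steps, any $\rho<1$ suffices. The inequality is also robust enough that a fractional version of the Sipser–Spielman flip algorithm can replace the LP.

Several other ingredients have precedents. Assigning each check to its heaviest neighbor comes from Berinde et al. [2]. Guruswami, Lee and Razborov [11] iterate over scales to construct Euclidean sections of $\ell_1$. Burshtein [3] gave a linear-complexity iterative approximation to LP decoding. Our proof of Theorem 1 is self-contained.

## 2. Contraction across scales

In this section, $w\in\mathbb R_{\ge0}^n$ and $s\in\mathbb R_{\ge0}^R$ are any vectors satisfying
$$w_i\le\frac1D\sum_{i'\in N(j)\setminus\{i\}}w_{i'}+s_j\qquad\text{for every edge }(i,j).\tag{1}$$
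For real $u,t\ge0$, define
$$S_u=\{i:w_i>u\},\qquad W(t)=\int_0^\infty\min(|S_u|,t)\,du.$$
For an integer $t\le n$, $W(t)$ is the sum of the $t$ largest entries of $w$. We write $w(E)=\sum_{i\in E}w_i$.

**Lemma 3.** Let $0\le t\le K$. Then
$$W(t)\le\Big(\rho+\frac tK\Big)\|w\|_1+\sqrt{\frac t{\delta c}}\,\|s\|_2.\tag{2}$$
If also $\Lambda t\le K$, then
$$W(t)\le\rho\,W(\Lambda t)+\sqrt{\frac t{\delta c}}\,\|s\|_2.\tag{3}$$

*Proof.* Let $m_j=\max_{i\in N(j)}w_i$, and order the checks by decreasing $m_j$. Give weight $z_j=1$ to the first $\lfloor\delta ct\rfloor$ checks, weight $\delta ct-\lfloor\delta ct\rfloor$ to the next, and weight $0$ to the rest. There are enough checks because $|R|\ge\delta cK$. Thus
$$\sum_jz_j=\delta ct,\qquad \|z\|_2\le\sqrt{\delta ct}.$$

The set $N(S_u)=\{j:m_j>u\}$ is an initial segment of this order. By expansion, $|N(S_u)|\ge\delta c\min(|S_u|,K)$. Hence
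$$\sum_{j\in N(S_u)}z_j=\min\big(|N(S_u)|,\delta ct\big)\ge\delta c\min(|S_u|,t).$$
Integrating over $u$ gives
$$\sum_jz_jm_j\ge\delta c\,W(t).\tag{4}$$

For $S\subseteq[n]$, define the weighted collision count
$$X(S)=\sum_jz_j\big(|N(j)\cap S|-1\big)_+,$$
where $a_+=\max(a,0)$. Applying (1) to a heaviest neighbor of $j$ gives
$$m_j\le\frac1D\big(w(N(j))-m_j\big)+s_j=\frac1D\int_0^\infty\big(|N(j)\cap S_u|-1\big)_+\,du+s_j.$$
Multiply by $z_j$ and sum over $j$. By (4) and Cauchy–Schwarz,
$$W(t)\le\frac1{\delta cD}\int_0^\infty X(S_u)\,du+\sqrt{\frac t{\delta c}}\,\|s\|_2.\tag{5}$$
It remains to bound $X$. If $|S|\le K$, then $z_j\le 1$ and expansion give
$$X(S)\le c|S|-|N(S)|\le(1-\delta)c|S|.\tag{6}$$

*Proof of (3).* Every $S$ satisfies $X(S)\le(d-1)\delta ct=(1-\delta)c\Lambda t$. Since $\Lambda t\le K$, this and (6) give
$$X(S)\le(1-\delta)c\min(|S|,\Lambda t)\quad\text{for all }S.$$
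Substituting in (5) gives (3).

*Proof of (2).* Suppose $|S|>K$, and let $S'$ be a uniformly random $K$-element subset of $S$. By (6) and $(a-1)_+\ge a-1$,
$$(1-\delta)cK\ge\mathbb E\,X(S')\ge\frac K{|S|}\sum_jz_j|N(j)\cap S|-\delta ct\ge\frac K{|S|}X(S)-\delta ct.$$
Therefore $X(S)\le\big((1-\delta)c+\delta ct/K\big)|S|$. By (6), this also holds when $|S|\le K$. Substitute in (5), and use $\int_0^\infty|S_u|\,du=\|w\|_1$ and $D\ge1$. ∎

**Lemma 4.** If $E\subseteq[n]$ has size $k\le k_*$, then
$$\|w\|_1-2w(E)\ge\kappa\|w\|_1-2r\sqrt{\frac{\Lambda^{r-1}k}{\delta c}}\,\|s\|_2.$$

*Proof.* Put $t=\Lambda^{r-1}k$, so that $t\le\kappa K/2\le K$. Apply (3) at the $r-1$ scales $k,\Lambda k,\dots,\Lambda^{r-2}k$, and then apply (2) at scale $t$. Since $\rho<1<\Lambda$,
$$w(E)\le W(k)\le\Big(\rho^r+\frac\kappa2\Big)\|w\|_1+r\sqrt{\frac t{\delta c}}\,\|s\|_2.$$
The claim follows because $\rho^r+\kappa/2=(1-\kappa)/2$. ∎

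## 3. Fractional words and LP decoding

A *fractional word* is a vector $p\in\mathbb R^{[n]\times\Sigma}$ in which each block $p_i$ is a probability distribution on $\Sigma$. We identify an ordinary word with the corresponding tuple of point masses.

Let $P_j\subseteq\mathbb R^{N(j)\times\Sigma}$ be the convex hull of $C_j$. With $\operatorname{dist}$ denoting Euclidean distance, define
$$\Phi(p)=\sum_{j\in R}\operatorname{dist}(p_{N(j)},P_j)^2,\qquad \Delta_y(p)=\sum_{i=1}^n\big(1-p_i(y_i)\big).$$
The function $\Delta_y$ is affine, and on ordinary words it is the Hamming distance from $y$.

The **LP decoder** [9] minimizes $\Delta_y(p)$ over fractional words with $p_{N(j)}\in P_j$ for all $j$, that is, with $\Phi(p)=0$. It succeeds if the transmitted codeword is the unique minimizer.

Put $B=r^2\Lambda^{r-1}d/(\delta c)$.

**Lemma 5.** Let $x\in C$ and $y\in\Sigma^n$ differ in $k\le k_*$ positions. Every fractional word $p$ satisfies
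$$\Delta_y(p)-\Delta_y(x)\ge\kappa\,\Delta_x(p)-2\sqrt{Bk\,\Phi(p)}.$$

*Proof.* Set $w_i=1-p_i(x_i)$, so that $\|w\|_1=\Delta_x(p)$. For an edge $(i,j)$, consider the affine function on $\mathbb R^{N(j)\times\Sigma}$ given by
$$\ell(q)=\big(1-q_i(x_i)\big)-\frac1D\sum_{i'\in N(j)\setminus\{i\}}\big(1-q_{i'}(x_{i'})\big).$$
A word of $C_j$ either agrees with $x$ at $i$, or differs from $x_{N(j)}$ in at least $D$ other positions. In both cases $\ell\le0$. Hence $\ell\le0$ on $P_j$.

The gradient of $\ell$ has at most $d$ nonzero entries, each of absolute value at most $1$. So $\ell(q)\le\sqrt d\operatorname{dist}(q,P_j)$ for all $q$. Thus (1) holds with
$$s_j=\sqrt d\operatorname{dist}(p_{N(j)},P_j),\qquad \|s\|_2^2=d\,\Phi(p).$$

Let $E=\{i:x_i\ne y_i\}$. For $i\in E$ we have $p_i(y_i)\le w_i$. Therefore
$$\Delta_y(p)-\Delta_y(x)=\sum_{i\notin E}w_i-\sum_{i\in E}p_i(y_i)\ge\|w\|_1-2w(E).$$
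Now apply Lemma 4. ∎

**Proof of Theorem 1(a).** If $p\ne x$ and $\Phi(p)=0$, then Lemma 5 gives $\Delta_y(p)-\Delta_y(x)\ge\kappa\Delta_x(p)>0$. ∎

## 4. The linear-time decoder

### The algorithm

Fix the constants
$$\lambda=\frac1{\lceil8B/\kappa\rceil},\qquad h=\frac1{\lceil6c/(\lambda\kappa)\rceil}.$$
Given the current word $y$, define the energy
$$F(p)=\Phi(p)+\lambda\Delta_y(p).$$
The algorithm uses only fractional words whose entries are multiples of $h$.

A *move* at variable $i$ chooses symbols $a\ne b$ with $p_i(a)>0$ and transfers mass $h$ from $p_i(a)$ to $p_i(b)$. A move is *profitable* if it decreases $F$ by at least $ch^2$.

> **Round$(y)$.** Start from $p=y$. While a profitable move exists, make one. Return a word $y'$ in which each $y'_i$ is a most likely symbol of $p_i$.
>
> **Decode$(y)$.** While $y$ violates some check, replace $y$ by Round$(y)$. Return $y$.

### Two properties of the energy

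For a nonempty closed convex set $P$ with nearest-point map $\pi$, the function $\operatorname{dist}(q,P)^2$ is convex and has gradient $2(q-\pi(q))$. Moreover,
$$\operatorname{dist}(q+v,P)^2\le\|q+v-\pi(q)\|_2^2=\operatorname{dist}(q,P)^2+2\langle q-\pi(q),v\rangle+\|v\|_2^2.$$
Each variable lies in $c$ checks, and $\Delta_y$ is affine. Hence, for all $p$ and $v$,
$$0\le F(p+v)-F(p)-\langle\nabla F(p),v\rangle\le c\|v\|_2^2.\tag{7}$$

Now let $x\in C$ differ from $y$ in $k\le k_*$ positions. We have $\Phi(x)=0$ and $\lambda B\le\kappa/8$. Lemma 5 and completing the square give, for every fractional word $p$,
$$\begin{aligned}F(p)-F(x)&\ge\Phi(p)-2\lambda\sqrt{Bk\,\Phi(p)}+\lambda\kappa\Delta_x(p)\\&\ge\lambda\kappa\Delta_x(p)-\lambda^2Bk\\&\ge\lambda\kappa\big(\Delta_x(p)-k/8\big).\end{aligned}\tag{8}$$

### One round halves the number of errors

**Lemma 6.** Suppose $y$ differs from $x\in C$ in $k\le k_*$ positions. Then Round$(y)$ makes at most $2k/h^2$ moves, and its output differs from $x$ in at most $k/2$ positions.

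*Proof.* Initially,
$$F(y)=\Phi(y)\le\sum_j\|y_{N(j)}-x_{N(j)}\|_2^2=2ck.$$
The energy is nonnegative on fractional words, and each move lowers it by at least $ch^2$. So there are at most $2k/h^2$ moves.

Let $p$ be the final fractional word, and let $e_{i,a}$ denote the standard basis vectors. Take any $i$ and any $a\ne x_i$ with $p_i(a)>0$, and put $v_{i,a}=e_{i,x_i}-e_{i,a}$. The move $p\mapsto p+hv_{i,a}$ is available but not profitable. By (7),
$$-ch^2<F(p+hv_{i,a})-F(p)\le h\langle\nabla F(p),v_{i,a}\rangle+2ch^2.$$
Thus $\langle\nabla F(p),v_{i,a}\rangle>-3ch\ge-\lambda\kappa/2$.

We can write
$$x-p=\sum_i\sum_{a\ne x_i}p_i(a)\,v_{i,a},$$
where the coefficients are nonnegative and sum to $\Delta_x(p)$. By convexity,
$$F(p)-F(x)\le-\langle\nabla F(p),x-p\rangle\le\frac{\lambda\kappa}2\Delta_x(p).\tag{9}$$
Comparing (8) and (9) gives $\Delta_x(p)\le k/4$.

If $y'_i\ne x_i$, then $p_i(x_i)\le1/2$. So $y'$ has at most $2\Delta_x(p)\le k/2$ errors. ∎

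### Proof of Theorem 1(b)

*Correctness.* By Lemma 6, each round at least halves the number of errors, so the algorithm terminates. When it does, the current word $y$ violates no check. Then $F(y)=0$, so Round$(y)$ would return $y$. Lemma 6 forces $k\le k/2$, and hence $y=x$.

*Running time.* We spend $O(n)$ time once to store $p=y$ and to list the violated checks. It suffices to implement a round with $k$ errors in time $O(k)$, since these costs form a geometric series.

Whether a move at $i$ is profitable depends only on $y_i$, the inner codes at $i$, and the entries of $p$ at variables sharing a check with $i$. There are boundedly many such configurations. The squared distance from a rational point to a rational polytope is rational and computable. So profitability can be decided exactly in constant time.

We maintain a work list that contains every variable with a profitable move.

1. Initialize the list with the neighbors of the violated checks. There are at most $cdk$ of them. At any other variable, all terms of $F$ involving it are zero, so it has no profitable move.
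2. Repeatedly remove a variable $i$ from the list. If $i$ has a profitable move, make the move and append every variable that shares a check with $i$, including $i$ itself.

Each move appends at most $cd$ entries. By Lemma 6, the list is empty after $O(k)$ steps.

Only the $O(k)$ variables that moved need to be rounded and reset to point masses. To update the list of violated checks, we inspect the previously violated checks and the checks adjacent to these variables. This also takes time $O(k)$. ∎

### Proof of Theorem 1(c)

Replace the moves in a round by $T=\lceil16c/(\lambda\kappa)\rceil$ steps of projected gradient descent. We include the standard analysis. Start with $p^0=y$, and let $p^{t+1}$ minimize
$$M_t(q)=F(p^t)+\langle\nabla F(p^t),q-p^t\rangle+c\|q-p^t\|_2^2$$
over fractional words $q$.

By (7), $F(p^{t+1})\le M_t(p^{t+1})\le M_t(p^t)=F(p^t)$. Strong convexity of $M_t$, followed by convexity of $F$, gives
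$$\begin{aligned}F(p^{t+1})\le M_t(p^{t+1})&\le M_t(x)-c\|x-p^{t+1}\|_2^2\\&\le F(x)+c\|x-p^t\|_2^2-c\|x-p^{t+1}\|_2^2.\end{aligned}$$
Summing over $t<T$ and using monotonicity,
$$F(p^T)-F(x)\le\frac{2ck}T\le\frac{\lambda\kappa k}8.$$
By (8), $\Delta_x(p^T)\le k/4$. So rounding $p^T$ again leaves at most $k/2$ errors.

The minimization of $M_t$ splits over variables. The block $p_i^{t+1}$ depends only on $y_i$ and on the blocks of $p^t$ that share a check with $i$. As $T$ is constant, each rounded symbol depends on boundedly many symbols of $y$. One round is therefore a circuit of depth $O(1)$ and size $O(n)$. After $\lfloor\log_2n\rfloor+1$ rounds, no error remains. ∎

## 5. Spectral expander codes

Let $H$ be an $a$-regular graph on $m$ vertices whose second largest adjacency eigenvalue is at most $\mu>0$. By the Alon–Chung bound [1], the number $e(U)$ of edges inside a vertex set $U$ satisfies
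$$2e(U)\le\Big(\mu+\frac{a|U|}m\Big)|U|.\tag{10}$$

Take $a=d$, and put the symbols on the $n=dm/2$ edges of $H$ and the inner codes on its vertices. The Sipser–Spielman distance bound [14] for this code is positive exactly when $d_0>\mu$. The decoding analyses of Zémor [17] and Roth–Skachek [13] need at least $d_0>2\mu$. Theorem 1 closes this gap.

**Corollary 7.** For fixed $d$ and fixed $d_0>\mu$, these codes can be decoded from $\Omega(n)$ errors in time $O(n)$.

*Proof.* The edge–vertex incidence graph of $H$ has $c=2$. Put $\alpha=(d_0-\mu)/(2d^2)$. Let $S$ be a set of at most $\alpha n$ edges, and let $U=N(S)$ be its set of endpoints. Then $|U|\le2|S|\le\alpha dm$. By (10),
$$2|S|\le2e(U)\le(\mu+\alpha d^2)|U|=\tfrac12(d_0+\mu)|U|.$$
So the incidence graph is an $(\lfloor\alpha n\rfloor,\delta)$-expander with $\delta=2/(d_0+\mu)$. Since $\delta d_0>1$, Theorem 1 applies. ∎

## 6. Proof of Theorem 2

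We use the following consequence of Friedman's theorem [10]. For every even $a\ge4$ and all sufficiently large $m$, there is a simple $a$-regular graph on $m$ vertices with second eigenvalue at most $3\sqrt a$.

**Parameters.** Put $q=r-1$. The hypotheses give $q\ge1$ and $\rho^q>1/2$, where $\rho=(1-\delta)/\delta$. Choose a rational $\delta'\in(\delta,1)$ with $((1-\delta')/\delta')^q>1/2$, and let $\eta=1-\delta/\delta'$.

Choose $c$ so that $a=\delta'c$ is an even integer with $3\sqrt a\le\eta a$, and put $b=c-a$. Then
$$a>b\ge1,\qquad(a/b)^q<2,\qquad(1-\eta)a=\delta c.$$

**The graph.** Let $k$ be a large multiple of $b^q$. The variables form disjoint layers $V_0,\dots,V_q$ with
$$|V_0|=k,\qquad|V_t|=k(d-1)^t\,\frac{(a-b)a^{t-1}}{b^t}\quad(1\le t\le q).$$
There are three kinds of parity checks.

1. The edges of a $2b$-regular graph on $V_0$, each viewed as a check of degree two.
2. *Owned* checks. Each variable in $V_0$ owns $a-b$ checks, and each variable in $V_t$ with $1\le t<q$ owns $a$ checks. A check owned by $v\in V_t$ contains $v$ and $d-1$ variables of $V_{t+1}$. This leaves exactly $b|V_{t+1}|$ places to fill. We fill them consecutively by running through $V_{t+1}$ cyclically $b$ times. For large $k$, no check repeats a variable.
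3. The edges of an $a$-regular graph on $V_q$ with second eigenvalue at most $3\sqrt a$, again viewed as checks of degree two.

Every variable has degree $a+b=c$, and every check has degree $2$ or $d$.

**Expansion.** Put $K=\lfloor\eta|V_q|\rfloor$. Let $|S|\le K$, and write $U_t=S\cap V_t$.

* The set $U_0$ meets at least $b|U_0|$ checks of the first kind and owns $(a-b)|U_0|$ checks.
* For $1\le t<q$, the set $U_t$ owns $a|U_t|$ checks.
* By (10), $e(U_q)\le\eta a|U_q|$. So $U_q$ meets $a|U_q|-e(U_q)\ge(1-\eta)a|U_q|$ checks of the third kind.

These families of checks are disjoint. Hence $|N(S)|\ge(1-\eta)a|S|=\delta c|S|$.

The layer sizes give $n\le(q+b)|V_q|$ and $k\le b|V_q|/(d-1)^q$. For large $k$ we also have $K\ge\eta|V_q|/2$. With $A=2(q+b)/\eta$, it follows that
$$n\le AK,\qquad k\le AK/(d-1)^q.$$

**Failure of the LP.** Transmit the zero word, and let $y$ be the indicator vector of $V_0$. Define a fractional word by $p_i(1)=(d-1)^{-t}$ for $i\in V_t$.

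A check of the first or third kind joins two equal values, so its view of $p$ is a mixture of $00$ and $11$.

For a check owned by $v\in V_t$, consider the $d-1$ words of weight two that have a one at $v$. Give each of them probability $(d-1)^{-t-1}$, and give the remaining probability to the zero word. This mixture has the marginals prescribed by $p$.

Thus $p$ is feasible for the LP, and
$$\Delta_y(p)=\sum_{t=1}^q\frac{|V_t|}{(d-1)^t}=k\big((a/b)^q-1\big)<k=\Delta_y(0).$$
So the transmitted word is not an LP optimum. ∎

Theorem 2 concerns only the LP decoder, and its graphs have two different check degrees. We leave open whether another efficient decoder can correct $\Omega_{\delta,d_0}(K)$ errors, with no dependence on $d$, throughout the range $\delta d_0>1$ for Tanner codes [12].
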